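\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{defi}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\DE}{\mathscr{D}}
\newcommand{\PI}{\operatorname{Im}}
\newcommand{\PR}{\operatorname{Re}}
\newcommand{\xv}{\mathbf{x}}
\newcommand{\kv}{\mathbf{k}}
\newcommand{\diff}{\mathrm{d}}

\begin{document}

\title[Blow-up for the 2D pointwise NLS by finite dilations]{Blow-up for the pointwise NLS in dimension two: \\ a short proof by finite dilations}
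\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Adami, Carlone, Correggi and Tentarelli on the planar Schr\"odinger equation with a focusing nonlinearity concentrated at a point: solutions with energy below that of all standing waves blow up in finite time. We replace the moment of inertia by the scalar product of the solution with a fixed dilate of itself. This quantity is bounded by the mass, and its derivative can be read off the weak form of the equation. The argument needs no additional regularity or decay, so it covers all the data of the local theory, and it bounds the lifespan in terms of mass and energy alone.
\end{abstract}

\maketitle

\section{Introduction}

Schr\"odinger equations with a nonlinearity supported at one point describe a wave interacting with a very small nonlinear defect. Their blow-up theory was started in \cite{AT} in dimension one and in \cite{ADFT} in dimension three; see \cite{T} for a survey. In dimension two the Cauchy problem was solved by Carlone, Correggi and Tentarelli \cite{CCT}. Adami, Carlone, Correggi and Tentarelli \cite{ACCT} then found an explicit threshold $\Lambda<0$ such that, for every power allowed by the local theory, data with energy below $\Lambda$ and Schwartz regular part blow up in finite time.

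The proof in \cite{ACCT}, which is the only one we know of, follows Glassey \cite{G} and shows that the moment of inertia is uniformly concave. The difficulty is to justify the virial identity, because only weak solutions are available. In \cite{ACCT} this requires a $W^{1,1}$ regularity theorem for the Volterra equation solved by the charge, and then the removal of a momentum cut-off from two successive time derivatives, with a careful analysis of oscillatory integrals.

In the present paper we prove the theorem without the virial identity. We fix $s>0$ and follow the quantity
\[
 \PI\int_{\R^2}\diff\xv\:\psi_t^*(\xv)\,\psi_t(e^s\xv).
\]
It is bounded by conservation of mass. A finite dilation, unlike its generator, maps the energy space into itself, so the dilated solution is an admissible test function and the time derivative can be computed exactly. Moreover, the solution and its dilate have the same logarithmic singularity. Their difference therefore lies in $H^1(\R^2)$, and it contributes to the derivative with a favorable sign. Below the threshold, and for small $s$, we obtain a bounded function whose derivative is less than a negative constant, and such a function cannot be defined for all positive times.

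From the earlier theory we use only what is also taken for granted in \cite{ACCT}: local existence, the conservation laws and the blow-up alternative of \cite{CCT}. No result of \cite{ACCT} is used.

Several ingredients have precedents. The model, the threshold and the optimization over the charge that produces it come from \cite{ACCT}. Pairing a function with a finite dilate, in order to avoid the generator $A$ of dilations, is the device of Weidmann's proof of the virial theorem for eigenfunctions \cite{W}. Our functional is a multiple of the expectation of $\sin(sA)$, and bounded functions of $A$ are familiar in linear scattering theory; see, e.g., the use of $\tanh(A/R)$ by Soffer \cite{S}. The logarithmic scaling law of the planar point interaction is classical \cite{Al,J}. Finally, the usual way to dispense with finite variance is to localize the virial identity in space, as Ogawa and Tsutsumi \cite{OT} did for the standard NLS and Holmer and Liu \cite{HL} for the point nonlinearity on the line. Virial identities for a different planar model, with a linear point interaction and a standard nonlinearity, are proved in \cite{FN,FG}.

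\subsection{Organization of the paper}

The rest of the text has three parts:
\begin{itemize}
 \item[(i)] Section \ref{sec-set} describes the model, lists the facts taken from \cite{CCT} and presents the blow-up result (Theorem \ref{teo:main});
 \item[(ii)] Section \ref{sec-overlap} introduces the dilation overlap, states the formula for its derivative (Proposition \ref{pro:der}) and deduces the inequality behind Theorem \ref{teo:main};
 \item[(iii)] Section \ref{sec-proof} proves that formula.
\end{itemize}

\section{Setting and main results}
\label{sec-set}

Throughout, $\beta>0$ and $\sigma>0$. We denote by $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ the norm and the scalar product of $L^2(\R^2)$, the latter being antilinear in the first entry. The Fourier transform is unitary, and $k=|\kv|$.

\subsection{Linear and nonlinear point interactions}

For $\lambda>0$, let $G_\lambda(\xv)=\frac1{2\pi}K_0(\sqrt\lambda|\xv|)$ be the Green's function of $-\Delta+\lambda$, so that $\widehat G_\lambda(\kv)=\frac1{2\pi(k^2+\lambda)}$. The energy space is
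\[
 V:=\big\{u=u_\lambda+q_uG_\lambda\::\:u_\lambda\in H^1(\R^2),\ q_u\in\C\big\}.
\]
Since $G_\lambda\notin H^1(\R^2)$, while $G_\lambda-G_\mu\in H^1(\R^2)$ for all $\lambda,\mu>0$, the \emph{charge} $q_u$ is determined by $u$, and neither $q_u$ nor $V$ depends on $\lambda$. We call $u_\lambda$ the \emph{regular part} of $u$ and set $\|u\|_V^2:=\|u_1\|_{H^1}^2+|q_u|^2$.

The point interaction with parameter $\alpha\in\R$ is given by the bounded hermitian form on $V$
\begin{equation}
 \label{eq:form}
 \F_\alpha(u,v):=\langle\nabla u_\lambda,\nabla v_\lambda\rangle+\lambda\langle u_\lambda,v_\lambda\rangle-\lambda\langle u,v\rangle+(\alpha+c_\lambda)\,q_u^*q_v,
 \qquad c_\lambda:=\frac{\log\frac{\sqrt\lambda}2+\gamma}{2\pi},
\end{equation}
where $\gamma$ is Euler's constant. It is a standard fact that \eqref{eq:form} does not depend on $\lambda$.\footnote{For completeness: substituting $\widehat u=\widehat u_\lambda+q_u\widehat G_\lambda$ gives
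$k^2|\widehat u|^2-\frac1\pi\PR(q_u^*\widehat u)=(k^2+\lambda)|\widehat u_\lambda|^2-\lambda|\widehat u|^2-\frac1{2\pi}|q_u|^2\widehat G_\lambda$,
and the integral of $\frac1{2\pi}\widehat G_\lambda$ over $\{k\leq R\}$ is $c_{R^2+\lambda}-c_\lambda$. Hence $\F_\alpha(u,u)$ is the limit, as $R\to\infty$, of
$\int_{k\leq R}\diff\kv\,\big(k^2|\widehat u|^2-\frac1\pi\PR(q_u^*\widehat u)\big)+(\alpha+c_{R^2})|q_u|^2$, in which $\lambda$ does not appear. Then polarize.}
If $w\in V$ has zero charge, then $w=w_\lambda\in H^1(\R^2)$ and
\begin{equation}
 \label{eq:nocharge}
 \F_\alpha(w,w)=\|\nabla w\|^2.
\end{equation}

The focusing nonlinear problem is obtained by letting $\alpha$ depend on the charge $q(t):=q_{\psi_t}$ of the solution:
\begin{equation}
 \label{eq:NLS}
 i\frac{\diff}{\diff t}\langle\chi,\psi_t\rangle=\F_{\alpha(t)}(\chi,\psi_t)\quad\forall\chi\in V,\qquad \alpha(t):=-\beta|q(t)|^{2\sigma},\qquad\psi_{t=0}=\psi_0.
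\end{equation}
The associated energy is
\begin{equation}
 \label{eq:energy}
 E(u):=\F_0(u,u)-\frac{\beta}{\sigma+1}|q_u|^{2\sigma+2}.
\end{equation}
These are the weak problem and the energy of \cite{ACCT}.

\subsection{Previous results}
\label{sec-known}

Let
\[
 \DE:=\big\{u\in V\::\:(1+k^\varepsilon)\,\widehat u_\lambda\in L^1(\R^2)\text{ for some }\varepsilon>0\big\},
\]
a class which is again independent of $\lambda$. For $\sigma\geq1/2$ and $\psi_0\in\DE$, problem \eqref{eq:NLS} has a unique solution on a maximal interval $[0,T_*)$, $0<T_*\leq+\infty$, and the following holds.
\begin{enumerate}[(a)]
 \item One has $\psi_t\in V$ for every $t\in[0,T_*)$, and the functions $q$ and $t\mapsto\langle\chi,\psi_t\rangle$, $\chi\in V$, are continuous \cite[Theorem 1.1 and Propositions 2.2--2.4]{CCT}.
 \item One has $\|\psi_t\|=\|\psi_0\|$ and $E(\psi_t)=E(\psi_0)$ for every $t\in[0,T_*)$ \cite[Theorem 1.2]{CCT}.
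 \item If $T_*<+\infty$, then $\limsup_{t\to T_*}|q(t)|=+\infty$ \cite[Proposition 1.1]{CCT}.
\end{enumerate}
In \cite{CCT} the coupling constant is $\beta_0=-\beta$ and the energy is written as $E(u)+\|u\|^2$.

\subsection{Main results}

\begin{defi}[Blow-up]
\mbox{}\\
We say that the solution \emph{blows up in finite time} if $T_*<+\infty$ and $\limsup_{t\to T_*}|q(t)|=+\infty$.
\end{defi}

Set
\begin{equation}
 \label{eq:Lambda}
 \Lambda:=-\frac{\sigma}{4\pi(\sigma+1)(4\pi\sigma\beta)^{1/\sigma}},\qquad \Lambda_s:=(s\coth s)^{1+1/\sigma}\Lambda\quad(s>0),
\end{equation}
and note that $\Lambda_s\to\Lambda$ as $s\to0$.

\begin{teo}[Blow-up below the threshold]
\label{teo:main}
\mbox{}\\
Let $\sigma\geq1/2$, and let $\psi_0\in\DE$ satisfy $E(\psi_0)<\Lambda$. Then the solution of \eqref{eq:NLS} blows up in finite time. Moreover, for every $s>0$ such that $E(\psi_0)<\Lambda_s$,
\begin{equation}
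 \label{eq:lifespan}
 T_*\leq\frac{\|\psi_0\|^2}{\big(\Lambda_s-E(\psi_0)\big)\sinh s}.
\end{equation}
\end{teo}

The main theorem of \cite{ACCT} (Theorem 2.1 there) is the first assertion, for those $\psi_0\in\DE$ whose regular part is a Schwartz function.

\begin{proof}[Proof of Theorem \ref{teo:main}]
Since $\Lambda_s\to\Lambda$, there is $s>0$ with $E(\psi_0)<\Lambda_s$; fix any such $s$. By \eqref{eq:bounded} and Corollary \ref{cor:decrease} below, the function $\PP_s\in C^1[0,T_*)$ defined in \eqref{eq:P} satisfies
\[
 |\PP_s(t)|\leq\frac{\|\psi_0\|^2}{2\sinh s},\qquad\dot\PP_s(t)\leq E(\psi_0)-\Lambda_s.
\]
Hence, for every $t<T_*$,
\[
 \big(\Lambda_s-E(\psi_0)\big)\,t\leq\PP_s(0)-\PP_s(t)\leq\frac{\|\psi_0\|^2}{\sinh s}.
\]
This proves \eqref{eq:lifespan}, and (c) gives the blow-up of the charge.
\end{proof}

\begin{rem}[Role of the assumptions]
\mbox{}\\
The conditions $\sigma\geq1/2$ and $\psi_0\in\DE$ enter only through (a)--(c). For any $\sigma>0$, the proof shows that a solution with properties (a) and (b) and energy below $\Lambda$ cannot exist beyond the time in \eqref{eq:lifespan}. Such energies occur for every $\sigma$, since $E(qG_1)\to-\infty$ as $|q|\to\infty$.
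\end{rem}

\begin{rem}[Standing waves and sharpness]
\mbox{}\\
The number $\Lambda$ is the least energy of a standing wave \cite[Theorem 2.2]{ACCT}, so the strict inequality in Theorem \ref{teo:main} cannot be relaxed. Explicitly, let $Q:=(4\pi\sigma\beta)^{-1/(2\sigma)}$ and $\omega:=4e^{1/\sigma-2\gamma}$, so that $c_\omega=\beta Q^{2\sigma}$. Choosing $\lambda=\omega$ in \eqref{eq:form}, one sees that $e^{i\omega t}QG_\omega$ is a global solution. Since $\omega\|G_\omega\|^2=\frac1{4\pi}$, its energy is $-\frac{Q^2}{4\pi}+\frac{\sigma\beta}{\sigma+1}Q^{2\sigma+2}=\Lambda$.
\end{rem}

\section{The Dilation Overlap}
\label{sec-overlap}

For $s\in\R$ let $(U_su)(\xv):=u(e^s\xv)$. A change of variables gives
\begin{equation}
 \label{eq:L2}
 \|U_su\|=e^{-s}\|u\|,\qquad\langle u,U_sv\rangle=e^{-2s}\langle U_{-s}u,v\rangle.
\end{equation}

\begin{lem}[Scaling of the form]
\label{lem:scaling}
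\mbox{}\\
The operator $U_s$ is bounded on $V$ and preserves the charge. For all $\alpha\in\R$ and $u,v\in V$,
\begin{equation}
 \label{eq:scaling}
 \F_\alpha(U_su,U_sv)=\F_\alpha(u,v)+\frac{s}{2\pi}\,q_u^*q_v.
\end{equation}
\end{lem}

\begin{proof}
Put $\mu:=e^{2s}$. Since $U_sG_1=G_\mu$, we have $U_su=U_su_1+q_uG_\mu$. Thus $U_su$ belongs to $V$ and has charge $q_u$. Its regular part for $\lambda=1$ is $U_su_1+q_u(G_\mu-G_1)$, which shows boundedness. Now write the left side of \eqref{eq:scaling} with $\lambda=\mu$, and $\F_\alpha(u,v)$ with $\lambda=1$. The first three terms of \eqref{eq:form} coincide by a change of variables, and $c_\mu-c_1=\frac s{2\pi}$.
\end{proof}

From now on $s>0$ is fixed, and $\psi_t$ is a solution of \eqref{eq:NLS} on $[0,T_*)$ with properties (a) and (b). We define its \emph{dilation overlap} by
\begin{equation}
 \label{eq:P}
 \PP_s(t):=\frac{\PI\,\langle\psi_t,U_s\psi_t\rangle}{1-e^{-2s}}.
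\end{equation}
The Cauchy--Schwarz inequality, \eqref{eq:L2} and conservation of mass give
\begin{equation}
 \label{eq:bounded}
 |\PP_s(t)|\leq\frac{\|\psi_0\|^2}{2\sinh s},\qquad\forall t\in[0,T_*).
\end{equation}

\begin{pro}[Derivative of $\PP_s$]
\label{pro:der}
\mbox{}\\
For every $t\in[0,T_*)$ one has $\psi_t-U_s\psi_t\in H^1(\R^2)$. Moreover, $\PP_s\in C^1[0,T_*)$ and
\begin{equation}
 \label{eq:der}
 \dot\PP_s(t)=E(\psi_0)+\frac{s\coth s}{4\pi}|q(t)|^2-\frac{\sigma\beta}{\sigma+1}|q(t)|^{2\sigma+2}-\frac12\big\|\nabla(\psi_t-U_s\psi_t)\big\|^2.
\end{equation}
\end{pro}

\begin{cor}[Decrease of $\PP_s$]
\label{cor:decrease}
\mbox{}\\
For every $t\in[0,T_*)$ one has $\dot\PP_s(t)\leq E(\psi_0)-\Lambda_s$.
\end{cor}

\begin{proof}
Discard the last term of \eqref{eq:der} and put $\kappa:=s\coth s$. On $y\geq0$, the concave function $\frac{\kappa}{4\pi}y-\frac{\sigma\beta}{\sigma+1}y^{\sigma+1}$ is maximal at $y=\big(\frac{\kappa}{4\pi\sigma\beta}\big)^{1/\sigma}$, where it equals $-\kappa^{1+1/\sigma}\Lambda=-\Lambda_s$.
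\end{proof}

\begin{rem}[Relation with the moment of inertia]
\mbox{}\\
Let $\M(t):=\|\,|\xv|\psi_t\|^2$. Formally, as $s\to0$, the overlap tends to $\frac12\PI\langle\psi_t,\xv\cdot\nabla\psi_t\rangle=\frac18\dot\M(t)$, and \eqref{eq:der} turns into the formula for $\ddot\M$ in \cite[Proposition 4.2]{ACCT}. We never take this limit, in which the bound \eqref{eq:bounded} would be lost. The only price of keeping $s$ positive is the factor $s\coth s$, which is arbitrarily close to $1$.
\end{rem}

\section{Proof of Proposition \ref{pro:der}}
\label{sec-proof}

\begin{proof}[Proof of Proposition \ref{pro:der}]
We first check that $\psi$ is continuous in $V$, then differentiate the overlap, and finally apply the scaling law.

\smallskip
\emph{Step (i).} The continuity is known (see \cite[Section 3]{T}), and follows from (a) and (b) in the usual way. Since $V$ is dense in $L^2$ and the mass is constant, $t\mapsto\psi_t$ is weakly, hence strongly, continuous in $L^2$. So is $\phi_t:=\psi_t-q(t)G_1$. Conservation of energy, written with $\lambda=1$, shows that
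\[
 \|\phi_t\|_{H^1}^2=E(\psi_0)+\|\psi_0\|^2-c_1|q(t)|^2+\frac\beta{\sigma+1}|q(t)|^{2\sigma+2}
\]
is continuous in $t$. Therefore $t\mapsto\phi_t$ is weakly continuous in $H^1$ with continuous norm, and $\psi\in C([0,T_*);V)$. In particular the right side of the equation in \eqref{eq:NLS} is continuous, and for $t,t'\in[0,T_*)$
\begin{equation}
 \label{eq:integrated}
 \langle\chi,\psi_{t'}-\psi_t\rangle=-i\int_t^{t'}\diff\tau\:\F_{\alpha(\tau)}(\chi,\psi_\tau),\qquad\forall\chi\in V.
\end{equation}

\smallskip
\emph{Step (ii).} Let $I(t):=\langle\psi_t,U_s\psi_t\rangle$. We use \eqref{eq:L2}, and then \eqref{eq:integrated} with the test functions $U_s\psi_{t'}$ and $U_{-s}\psi_t$:
\begin{align*}
 I(t')-I(t)&=\langle\psi_{t'}-\psi_t,U_s\psi_{t'}\rangle+e^{-2s}\langle U_{-s}\psi_t,\psi_{t'}-\psi_t\rangle\\
 &=i\int_t^{t'}\diff\tau\:\Big[\F_{\alpha(\tau)}(\psi_\tau,U_s\psi_{t'})-e^{-2s}\F_{\alpha(\tau)}(U_{-s}\psi_t,\psi_\tau)\Big].
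\end{align*}
By Step (i) and the boundedness of $U_{\pm s}$ on $V$, the integrand is jointly continuous in $(\tau,t,t')$. Dividing by $t'-t$ and letting $t'\to t$, we find that $I\in C^1[0,T_*)$ and
\begin{equation}
 \label{eq:Idot}
 \dot I(t)=i\Big[\F_{\alpha(t)}(\psi_t,U_s\psi_t)-e^{-2s}\F_{\alpha(t)}(U_{-s}\psi_t,\psi_t)\Big].
\end{equation}

\smallskip
\emph{Step (iii).} Fix $t$ and write $\psi$, $q$, $\F$ for $\psi_t$, $q(t)$, $\F_{\alpha(t)}$. Lemma \ref{lem:scaling}, with $u=U_{-s}\psi$ and $v=\psi$, gives $\F(U_{-s}\psi,\psi)=\F(\psi,U_s\psi)-\frac s{2\pi}|q|^2$. Inserting this in \eqref{eq:Idot} and taking the imaginary part,
\begin{equation}
 \label{eq:one}
 \dot\PP_s(t)=\PR\F(\psi,U_s\psi)+\frac{s}{2\pi(e^{2s}-1)}|q|^2.
\end{equation}
The function $\psi-U_s\psi$ has zero charge, so it belongs to $H^1(\R^2)$. By \eqref{eq:nocharge} and \eqref{eq:scaling},
\begin{equation}
 \label{eq:two}
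 \begin{split}
 \|\nabla(\psi-U_s\psi)\|^2&=\F(\psi-U_s\psi,\psi-U_s\psi)\\
 &=2\F(\psi,\psi)+\frac s{2\pi}|q|^2-2\PR\F(\psi,U_s\psi).
 \end{split}
\end{equation}
We eliminate $\PR\F(\psi,U_s\psi)$ between \eqref{eq:one} and \eqref{eq:two}. Since $1+\frac2{e^{2s}-1}=\coth s$, the result is
\[
 \dot\PP_s(t)=\F(\psi,\psi)+\frac{s\coth s}{4\pi}|q|^2-\frac12\|\nabla(\psi-U_s\psi)\|^2.
\]
Finally, by \eqref{eq:energy} and conservation of energy,
\[
 \F(\psi,\psi)=\F_0(\psi,\psi)-\beta|q|^{2\sigma+2}=E(\psi_0)-\frac{\sigma\beta}{\sigma+1}|q|^{2\sigma+2},
\]
and \eqref{eq:der} follows.
\end{proof}

\end{document}
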